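\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cf}{cf}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\fM{{\mathfrak M}}
\def\fS{{\mathfrak S}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\etabar{{\bar\eta}}
\def\nubar{{\bar\nu}}
\def\restl{\mathop{\upharpoonleft}}
\def\BB{{\rm BB}(\omega_1)}

\begin{document}

\title{Flat Mittag-Leffler modules need not cogenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13C11, 13D07, 16D40; Secondary 03E05, 03E35, 03E55}
\keywords{flat Mittag-Leffler modules, cotorsion modules, elementary submodels, prediction principles}

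\begin{abstract}
We prove in ZFC that over $\Z[x_\xi\mid\xi<\omega_1]$ there is a module $C$ which is not cotorsion,
although $\Ext(F,C)=0$ for every flat Mittag-Leffler module $F$. Over countable rings this is known to be impossible.
ZFC also provides counterexamples among principal ideal domains, and in G\"odel's universe a commutative Noetherian
ring is a counterexample exactly when its spectrum is uncountable. Relative to a supercompact cardinal, ZFC + GCH
does not decide whether the $\aleph_k$-free $\C[x]$-modules detect cotorsion modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A module over a principal ideal domain is \emph{$\kappa$-free} if all its submodules with fewer than $\kappa$ generators
are free. Over a general ring $R$, the role of the $\aleph_1$-free modules is played by the flat Mittag-Leffler modules
of Raynaud and Gruson \cite{RG}. Here $L$ is \emph{Mittag-Leffler} if the canonical map
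$L\otimes\prod_i Q_i\to\prod_i(L\otimes Q_i)$ is injective for every family of modules $Q_i$. We write $\fM$ for the class of flat
Mittag-Leffler modules. Drinfeld \cite{Dr} proposed these modules as the local models of infinite-dimensional vector bundles.
Herbera and Trlifaj \cite{HT} showed that they are exactly the $\aleph_1$-projective modules, so over a principal ideal domain
$\fM$ is the class of $\aleph_1$-free modules. All rings in this paper are commutative with $1$, and $\Ext$ means $\Ext^1_R$.

For a class $\fS$ of modules let
\[\fS^\perp=\{C\mid \Ext(F,C)=0\mbox{ for all }F\in\fS\},\quad
{}^\perp\fS=\{F\mid \Ext(F,C)=0\mbox{ for all }C\in\fS\}.\]
If $\mathfrak F$ is the class of flat modules, then the members of $\mathfrak F^\perp$ are the \emph{cotorsion} modules.
As in \cite{DHS}, a class $\fS\subseteq\mathfrak F$ is a \emph{cogenerating family} if $\fS^\perp=\mathfrak F^\perp$. (Many authors
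say instead that $\fS$ generates the flat cotorsion pair.) G\"obel and Prelle \cite{GP} proved that the $\aleph_1$-free abelian groups
form a cogenerating family. Their result has been extended in two directions.

\begin{theorem}[\cite{BS,DHS}]\label{known}\mbox{}
\begin{itemize}
\item[(a)] Over any countable ring, $\fM$ is a cogenerating family.
\item[(b)] Over $\Z$, the $\aleph_k$-free groups form a cogenerating family for each integer $k\ge1$.
\end{itemize}
\end{theorem}

Part (b) is due to Dugas, Herden and Shelah. Part (a) is due to Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek, who removed additional
hypotheses from earlier results of Herbera and Trlifaj \cite[Section 7]{HT} and of \v{S}aroch and Trlifaj \cite{ST}.
Cort\'es-Izurdiaga \cite{CI} extended (a) to the rings whose flat modules are filtered by totally ordered direct limits of projectives.
These papers leave open whether $\fM$ is a cogenerating family over every ring. To our knowledge, no counterexample was known, even consistently.
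Our main result provides one in ZFC, and by Theorem~\ref{known}(a) its cardinality is the least possible.

\begin{theorem}[ZFC]\label{main}
Let $R$ be the polynomial ring $A[x_\xi\mid\xi<\omega_1]$ over some ring $A\ne0$, or the free Boolean ring on $\aleph_1$ generators.
Then there is an $R$-module $C$ with the following properties.
\begin{itemize}
\item[(i)] $\Ext(F,C)=0$ for all flat Mittag-Leffler modules $F$.
\item[(ii)] $C$ is not cotorsion.
\end{itemize}
\end{theorem}

For Noetherian rings the relevant parameter is the size of the spectrum. Below, SCH is the singular cardinal hypothesis
and $\square_\mu$ is Jensen's square principle.

\begin{theorem}\label{noeth}
Let $R$ be a Noetherian ring. In each of the following cases $\fM$ is not a cogenerating family.
\begin{itemize}
\item[(a)] $|\Spec R|>\beth_\omega$.
\item[(b)] $|\Spec R|>\aleph_1$, and SCH holds.
\item[(c)] $|\Spec R|>\aleph_0$, SCH holds, and $\square_\mu$ holds for all singular $\mu$ of cofinality~$\omega$.
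\end{itemize}
\end{theorem}

In particular, ZFC proves that the theorem of G\"obel and Prelle fails over the principal ideal domain $K[x]$ for every field $K$ with $|K|>\beth_\omega$.
In G\"odel's universe we obtain a complete classification.

\begin{corollary}[V=L]\label{corL}
For a Noetherian ring $R$ the following are equivalent.
\begin{itemize}
\item[(i)] $\fM$ is a cogenerating family.
\item[(ii)] $\Spec R$ is countable.
\end{itemize}
\end{corollary}

The square principle cannot be dropped from Theorem~\ref{noeth}(c).

\begin{theorem}\label{con}
If ZFC is consistent with a supercompact cardinal, then ZFC + GCH is consistent with the following statement.
For every principal ideal domain $R$ and every integer $k\ge1$, these conditions are equivalent.
\begin{itemize}
\item[(i)] The $\aleph_k$-free modules form a cogenerating family.
\item[(ii)] $|\Spec R|\le\aleph_1$.
\end{itemize}
\end{theorem}

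Thus, relative to a supercompact cardinal, \emph{the analogue of Theorem~\ref{known}(b) for $\C[x]$ is independent of ZFC + GCH}, for each $k\ge1$.

The earlier results construct a flat Mittag-Leffler module adapted to a given $C$. For Theorems~\ref{main} and~\ref{noeth} we need
the opposite, a restriction valid for all of $\fM$. We show that every module in $\fM$ is filtered by small flat modules
whose elements have few divisors. Section~\ref{S2} explains why this suffices, and Section~\ref{S3} sets up the filtration.
Theorems~\ref{main} and~\ref{noeth} are proved in Sections~\ref{S4} and~\ref{S5}. Section~\ref{S6} develops the prediction principle that
gives Theorem~\ref{con} in Section~\ref{S7}.

Several of our tools come from earlier work. The filtration uses Milovich's long approximation sequences \cite{Mi}, a form of Davies trees;
see \cite{SS,BDMY} for the countably closed versions. Its closed sets imitate those of Hill's lemma \cite[Chapter 7]{GT}.
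The set theory behind Theorems~\ref{noeth} and~\ref{con} is that of strongly almost disjoint families, as developed by
Hajnal, Juh\'asz and Shelah \cite{HJS} and, in ZFC, by Kojman \cite{Ko}. A similar contrast between squares and supercompactness
occurs for Butler groups \cite{FM,MS}. The passage from $\aleph_1$-free to $\aleph_k$-free modules follows \cite{Sh07,DHS}.

\section{A criterion for the failure of cogeneration}\label{S2}

A module $G$ is \emph{filtered} by a class $\fS$ if there is a continuous chain $\langle G_\alpha\mid\alpha\le\sigma\rangle$ of submodules
with $G_0=0$ and $G_\sigma=G$, such that every $G_{\alpha+1}/G_\alpha$ is isomorphic to a member of $\fS$. We use two standard results
\cite[Lemma 6.2, Corollary 6.14]{GT}.
\begin{itemize}
\item[(E1)] If $G$ is filtered by $\fS$ and $C\in\fS^\perp$, then $\Ext(G,C)=0$.
\item[(E2)] If $\fS$ is a set containing $R$, then every module in ${}^\perp(\fS^\perp)$ is a direct summand of a module filtered by $\fS$.
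\end{itemize}
The Mittag-Leffler condition enters through the following well-known formula.

\begin{lemma}\label{content}
If $L\in\fM$, then $\bigcap_n I_nL=(\bigcap_n I_n)L$ for every family of ideals $I_n$.
\end{lemma}

\begin{proof}
Put $I=\bigcap_nI_n$. The map $L\otimes R/I\to L\otimes\prod_nR/I_n$ is injective because $L$ is flat. The map
$L\otimes\prod_nR/I_n\to\prod_nL/I_nL$ is injective because $L$ is Mittag-Leffler.
\end{proof}

\begin{definition}
Let $\theta$ be an uncountable cardinal. A \emph{fan of width $\theta$} is a family $\bar I=\langle I,I_\xi\mid\xi<\theta\rangle$
of finitely generated ideals such that $\bigcap_{\xi\in a}I_\xi=I$ for every infinite $a\subseteq\theta$.
A module $G$ is \emph{$\bar I$-thin} if every $x\in G\setminus IG$ satisfies
\[|\{\xi<\theta\mid x\in I_\xi G\}|<\theta.\]
\end{definition}

The module $R$ is $\bar I$-thin, and pure submodules of $\bar I$-thin modules are $\bar I$-thin.

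\begin{theorem}\label{crit}
Let $\bar I$ be a fan and let $\nu\ge|R|$ be a cardinal. Suppose that every module in $\fM$ is filtered by flat $\bar I$-thin modules
of cardinality at most $\nu$. If $F$ is a flat module which is not $\bar I$-thin, then $\Ext(F,C)\ne0$ for some $C\in\fM^\perp$.
In particular, $\fM$ is then not a cogenerating family.
\end{theorem}

\begin{proof}
Let $\fS$ be a set of representatives for the flat $\bar I$-thin modules of cardinality at most $\nu$, with $R\in\fS$.
By (E1) we have $\fS^\perp\subseteq\fM^\perp$, so it suffices to show $F\notin{}^\perp(\fS^\perp)$.
By (E2), this follows once every module $G$ filtered by $\fS$ is $\bar I$-thin.

Let $\langle G_\alpha\mid\alpha\le\sigma\rangle$ be such a filtration. Each $G/G_\alpha$ is flat, so $G_\alpha$ is pure in $G$.
Let $x\in G\setminus IG$. As $I\subseteq I_\xi$ for all $\xi$, we may change $x$ modulo $IG$ and assume that
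$x\in G_{\alpha+1}$ and $x\notin G_\alpha+IG$ for some $\alpha$. Then the image $\bar x$ of $x$ in $\bar G=G_{\alpha+1}/G_\alpha$ is not in $I\bar G$.
If $x\in I_\xi G$, then $x\in I_\xi G_{\alpha+1}$ by purity, and so $\bar x\in I_\xi\bar G$. This happens for fewer than $\theta$ indices $\xi$.
\end{proof}

\section{Filtrations by elementary submodels}\label{S3}

\subsection{The filtration}\label{S31}

Fix a ring $R$ and an infinite cardinal $\nu=\nu^{\aleph_0}\ge|R|$. Let $L\in\fM$, and enumerate $L=\{z_\alpha\mid\alpha<\lambda\}$.
Take a regular cardinal $\chi>2^{2^{\nu+\lambda}}$ with $R,L\in H(\chi)$. By recursion on $\alpha<\lambda$, choose
elementary submodels $M_\alpha\prec H(\chi)$ such that:
\begin{itemize}
\item[(M1)] $|M_\alpha|=\nu$, and every countable sequence of elements of $M_\alpha$ belongs to $M_\alpha$.
\item[(M2)] $\nu\cup\{\nu,R,L,z_\alpha\}\subseteq M_\alpha$.
\item[(M3)] $\langle M_\beta\mid\beta<\alpha\rangle\in M_\alpha$.
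\end{itemize}
Every member of $M_\alpha$ of cardinality at most $\nu$ is a subset of $M_\alpha$. Hence $R\subseteq M_\alpha$, all finitely generated
ideals belong to $M_\alpha$, and $L\cap M_\alpha$ is a submodule of $L$. Moreover, $\alpha\in M_\alpha$ and
\begin{equation}\label{incl}
M_\beta\subseteq M_\alpha\quad\mbox{whenever $\beta\le\alpha$ and $\beta\in M_\alpha$.}
\end{equation}
For $Z\subseteq\lambda$ we put
\[L_Z=\sum_{\beta\in Z}(L\cap M_\beta).\]
Identifying an ordinal with the set of its predecessors, we obtain a continuous chain $\langle L_\alpha\mid\alpha\le\lambda\rangle$
from $0$ to $L$ with $|L_{\alpha+1}/L_\alpha|\le\nu$. By (M3), the function $Z\mapsto L_Z$ $(Z\subseteq\alpha)$ belongs to $M_\alpha$, and so does $L_\alpha$.

\begin{lemma}\label{pure}
Each $L_\alpha$ is pure in $L$, and $L_{\alpha+1}/L_\alpha$ is a flat pure submodule of $L/L_\alpha$.
\end{lemma}

\begin{proof}
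Consider a finite system of linear equations with constants in $L\cap M_\alpha$ that is solvable in $L$ modulo $L_\alpha$.
By elementarity it is solvable in $L\cap M_\alpha$ modulo $L_\alpha$. Hence $L_{\alpha+1}/L_\alpha$ is pure in $L/L_\alpha$.
By induction, all $L_\alpha$ are pure in $L$. So $L/L_\alpha$ is flat, and so are its pure submodules.
\end{proof}

The cardinal $\nu$ does not depend on $L$. Therefore, to verify the hypothesis of Theorem~\ref{crit} it is enough to show that
all quotients $L/L_\alpha$ are $\bar I$-thin.

\subsection{The supports}

The first lemma extends Lemma~\ref{content} to congruences whose right-hand sides come from finitely many of the models.

\begin{lemma}\label{finite}
Let $\alpha\le\lambda$, let $Z\subseteq\alpha$ be finite, and let $I_n$ $(n<\omega)$ be finitely generated ideals with intersection $I$. Then
\[\bigcap_{n<\omega}(L_Z+I_nL)\subseteq L_\alpha+IL.\]
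\end{lemma}

\begin{proof}
We use induction on $\alpha$. For $Z=\emptyset$ this is Lemma~\ref{content}. Otherwise let $\beta=\max Z$, and let $x$ belong to the left-hand side.
Choose $e_n\in L\cap M_\beta$ with
\[x-e_n\in L_{Z\cap\beta}+I_nL\qquad(n<\omega).\]
By (M1), the sequences $\langle e_n\mid n<\omega\rangle$ and $\langle I_n\mid n<\omega\rangle$ belong to $M_\beta$.
Elementarity therefore gives $x'\in L\cap M_\beta$ and a finite $Z'\subseteq\beta$ with
\[x'-e_n\in L_{Z'}+I_nL\qquad(n<\omega).\]
Thus $x-x'\in L_{(Z\cap\beta)\cup Z'}+I_nL$ for all $n$. The induction hypothesis for $\beta$ yields $x-x'\in L_\beta+IL$,
and hence $x\in L_{\beta+1}+IL\subseteq L_\alpha+IL$.
\end{proof}

Call $Z\subseteq\lambda$ \emph{closed} if $\beta\cap M_\beta\subseteq Z$ for all $\beta\in Z$. For any $Z$, \eqref{incl} shows that
$\bar Z=Z\cup\bigcup_{\beta\in Z}(\beta\cap M_\beta)$ is closed and that $L_{\bar Z}=L_Z$.

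\begin{lemma}\label{top}
Let $I$ be a finitely generated ideal, and let $y\in L_{\alpha+1}\setminus(L_\alpha+IL)$. If $Z$ is closed and $y\in L_Z+IL$, then $\alpha\in Z$.
\end{lemma}

\begin{proof}
The least $\gamma$ with $y\in L_{Z\cap\gamma}+IL$ is greater than $\alpha$. It has the form $\gamma=\beta+1$ with $\beta\in Z$.
Suppose that $\beta>\alpha$. Choose $e\in L\cap M_\beta$ with $y-e\in L_{Z\cap\beta}+IL$. Since $y\in L_\beta$, we get $e\in L_\beta+IL$.
By elementarity, $e\in L_{Z'}+IL$ for some finite $Z'\subseteq\beta\cap M_\beta\subseteq Z$. Then $y\in L_{Z\cap\beta}+IL$,
contrary to the choice of $\gamma$. So $\alpha=\beta\in Z$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{S4}

Let $R$ be any ring with elements $r_\xi$ $(\xi<\omega_1)$ that satisfy the following two conditions. For finite $t\subseteq\omega_1$
we write $I_t=\sum_{\xi\in t}Rr_\xi$, and we abbreviate $I_{t\cup\{\xi\}}$ and $I_{t\cup\{\xi,\zeta\}}$ by $I_{t\xi}$ and $I_{t\xi\zeta}$.
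\begin{itemize}
\item[(R1)] $\bigcap_{\xi\in a}I_{t\xi}=I_t$ for all finite $t$ and all infinite $a\subseteq\omega_1$.
\item[(R2)] The multiplicative set $S$ generated by the $r_\xi$ does not contain $0$.
\end{itemize}
Both $A[x_\xi\mid\xi<\omega_1]$ and the free Boolean ring $\mathbb F_2[x_\xi\mid\xi<\omega_1]/(x_\xi^2-x_\xi\mid\xi<\omega_1)$ qualify, with $r_\xi=x_\xi$.
Indeed, given $f\in\bigcap_{\xi\in a}I_{t\xi}$, pick $\xi\in a\setminus t$ such that $x_\xi$ does not occur in $f$. Substituting $x_\xi=0$ gives $f\in I_t$.
For (R2), substitute $1$ for all variables.

By (R1), $\bar I=\langle0,Rr_\xi\mid\xi<\omega_1\rangle$ is a fan. The flat module $S^{-1}R$ is not $\bar I$-thin, because its element $1$ is nonzero
and divisible by every $r_\xi$. Take $L\in\fM$ with the filtration of Section~\ref{S3}. It remains to show that each $L/L_\alpha$ is $\bar I$-thin.

The idea is as follows. If $x\equiv d_\xi$ modulo $r_\xi$ for many $\xi$, then $d_\xi\equiv d_\zeta$ modulo $(r_\xi,r_\zeta)$.
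For a sufficiently generic $\zeta$, the single element $d_\zeta$ will then control the supports of infinitely many $d_\xi$, and Lemma~\ref{finite} will apply.

\begin{definition}
Let $y\in L$ and let $t\subseteq\omega_1$ be finite. An index $\zeta<\omega_1$ is \emph{generic for $(y,t)$} if, for every closed set $Z$,
\[y\in L_Z+I_{t\zeta}L\quad\mbox{implies}\quad y\in L_Z+I_tL.\]
\end{definition}

In the next lemma, \emph{almost all} means all but countably many.

\begin{lemma}\label{generic}
The following statements hold for all $\alpha\le\lambda$.
\begin{itemize}
\item[$(A_\alpha)$] If $t$ is finite and $y\in L_\alpha$, then almost all $\zeta$ are generic for $(y,t)$.
\item[$(B_\alpha)$] If $t$ is finite and $x\in L\setminus(L_\alpha+I_tL)$, then $x\notin L_\alpha+I_{t\xi}L$ for almost all~$\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement $(A_0)$ is trivial, and for a limit ordinal $\alpha$ statement $(A_\alpha)$ follows from the preceding instances. Two implications remain.
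\smallskip

\emph{$(A_\alpha)$ implies $(B_\alpha)$.} Suppose that $x\in L_\alpha+I_{t\xi}L$ for all $\xi$ in an uncountable set $D$.
For $\xi\in D$ choose $d_\xi\in L_\alpha$ with $x-d_\xi\in I_{t\xi}L$. Fix a countably infinite set $a\subseteq D$.
By $(A_\alpha)$, some $\zeta\in D$ is generic for all the pairs $(d_\xi,t\cup\{\xi\})$ with $\xi\in a$.
Choose a finite $Z\subseteq\alpha$ with $d_\zeta\in L_Z=L_{\bar Z}$. For $\xi\in a$ we have
\[d_\xi=d_\zeta+(x-d_\zeta)-(x-d_\xi)\in L_{\bar Z}+I_{t\xi\zeta}L.\]
Genericity gives $d_\xi\in L_{\bar Z}+I_{t\xi}L$. Therefore
\[x\in L_Z+I_{t\xi}L\qquad\mbox{for all }\xi\in a.\]
By Lemma~\ref{finite} and (R1), $x\in L_\alpha+I_tL$.
\smallskip

\emph{$(A_\alpha)$ and $(B_\alpha)$ imply $(A_{\alpha+1})$.} Let $y\in L_{\alpha+1}$. Genericity for $(y,t)$ depends only on $y$ modulo $I_tL$.
So if $y\in L_\alpha+I_tL$, we are done by $(A_\alpha)$.

Otherwise write $y=e+y'$ with $e\in L\cap M_\alpha$ and $y'\in L_\alpha$. By $(A_\alpha)$ and $(B_\alpha)$, almost all $\zeta$ are generic for $(y',t)$
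and satisfy $y\notin L_\alpha+I_{t\zeta}L$. Take such a $\zeta$, and let $Z$ be closed with $y\in L_Z+I_{t\zeta}L$.
Lemma~\ref{top} gives $\alpha\in Z$, and hence $e\in L_Z$. Thus $y'\in L_Z+I_{t\zeta}L$, and genericity gives $y'\in L_Z+I_tL$.
So $y\in L_Z+I_tL$, as required.
\end{proof}

For $t=\emptyset$, statement $(B_\alpha)$ says that $L/L_\alpha$ is $\bar I$-thin. By Lemma~\ref{pure} and Theorem~\ref{crit}, there is
$C\in\fM^\perp$ with $\Ext(S^{-1}R,C)\ne0$. This proves Theorem~\ref{main}.\qed

\section{The proof of Theorem \ref{noeth}}\label{S5}

Put $\theta=\beth_\omega^+$ in case (a), $\theta=\aleph_2$ in case (b), and $\theta=\aleph_1$ in case (c). We use the notation of
Section~\ref{S3} with $\nu\ge\theta$. In a Noetherian ring the chain of ideals exploited in Section~\ref{S4} is not available.
The control over infinitely many supports will instead come from the following facts of set theory.

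\begin{itemize}
\item[(S1)] (Shelah's revised GCH \cite{Sh00}.) Let $\mu\ge\beth_\omega$. For all sufficiently large regular $\kappa<\beth_\omega$ there is a family
$\mathcal P\subseteq[\mu]^{\le\kappa}$ with $|\mathcal P|\le\mu$, such that every subset of $\mu$ of size at most $\kappa$ is covered by fewer than
$\kappa$ members of $\mathcal P$.
\item[(S2)] (\cite[Theorem 5.22]{Je}.) Assume SCH and let $\mu>2^{\aleph_0}$. Then $\mu^{\aleph_0}=\mu$ if $\cf\mu>\omega$, and
$\mu^{\aleph_0}=\mu^+$ otherwise.
\item[(S3)] $\square_\mu$ asserts that there are clubs $C_\beta\subseteq\beta$ of order type at most $\mu$, for the limit ordinals $\beta<\mu^+$,
such that $C_\beta\cap\gamma=C_\gamma$ whenever $\gamma<\beta$ is a limit point of $C_\beta$.
\end{itemize}

\begin{lemma}\label{capture}
For $1\le i\le k$, let $\epsilon_i\le\lambda$ be an ordinal, let $g_i:\theta\to\epsilon_i$ be a function, and let $N_i\prec H(\chi)$ satisfy
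$\nu\cup\{\nu\}\cup\epsilon_i\subseteq N_i$. Then there is a countably infinite $a\subseteq\theta$ such that
\[g_i[a]\in N_i\quad\mbox{and}\quad\sup g_i[a]<\epsilon_i\qquad(1\le i\le k).\]
\end{lemma}

\begin{proof}
Say that $g_i$ is \emph{bounded} on $B\subseteq\theta$ if $\sup g_i[B]<\epsilon_i$. Call $B$ \emph{$i$-good} if, for every countable $a\subseteq B$,
the function $g_i$ is bounded on $a$ and $g_i[a]\in N_i$. We need an infinite set which is $i$-good for all $i$.

Let $\mu_i=\max(\nu,|\epsilon_i|)$. As $\mu_i\subseteq N_i$, every member of $N_i$ of size at most $\mu_i$ is a subset of $N_i$. Consequently:
\begin{equation}\label{sub}
\mbox{If $Y\in N_i$ and $|Y|^{\aleph_0}\le\mu_i$, then $N_i$ contains all countable subsets of $Y$.}
\end{equation}

In cases (a) and (b), write $\theta=\tau^+$. If $\cf\epsilon_i\le\tau$, then every subset of $\theta$ of size $\theta$ has a subset of size $\theta$
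on which $g_i$ is bounded. If $\cf\epsilon_i>\tau$, then $g_i$ is bounded on every set of size $\tau$. So there is a set $B$ of size $\tau$ on
which all $g_i$ are bounded. The ordinal $X_i=\sup g_i[B]+1$ belongs to $N_i$, and $\nu+|X_i|\le\mu_i$.
\smallskip

\emph{Case} (a). By (S1) there is a regular uncountable $\kappa<\beth_\omega$ with the following property. For each $i$ there is a family
$\mathcal P_i\subseteq[X_i]^{\le\kappa}$ of size at most $\nu+|X_i|$, such that each subset of $X_i$ of size at most $\kappa$ is covered by fewer than $\kappa$
of its members. By elementarity we may take $\mathcal P_i\in N_i$, and then $\mathcal P_i\subseteq N_i$. Shrink $B$ to size $\kappa$.
As $\kappa$ is regular, we can shrink it $k$ more times, keeping its size, so that each $g_i[B]$ lies inside some $Y_i\in\mathcal P_i$.
Since $|Y_i|^{\aleph_0}\le\nu$, \eqref{sub} shows that $B$ is $i$-good for all $i$.
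\smallskip

\emph{Case} (b). By (S2), $X_i$ is a union of countably many sets $Y$ with $|Y|^{\aleph_0}\le\nu+|X_i|$. By elementarity these can be taken
from $N_i$. Together with \eqref{sub} this proves:
\begin{equation}\label{bdd}
\mbox{An uncountable set on which $g_i$ is bounded has an uncountable $i$-good subset.}
\end{equation}
Now apply \eqref{bdd} $k$ times, starting with $B$.
\smallskip

\emph{Case} (c). It suffices to show that every uncountable $B\subseteq\omega_1$ has an uncountable $i$-good subset. Fix $i$ and omit it from the notation.
The proof of \eqref{bdd} used only SCH, so we may assume that $g$ is not bounded on any uncountable subset of $B$. Then $\cf\epsilon=\omega_1$, and
$g$ is bounded on all countable sets. If $|\beta|^{\aleph_0}\le\mu$ for all $\beta<\epsilon$, then $B$ is good by \eqref{sub}.

Otherwise (S2) shows that $\nu<\mu<\epsilon<\mu^+$ and $\cf\mu=\omega$. In particular $\mu\in N$. So $N$ contains a $\square_\mu$-sequence
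$\langle C_\beta\rangle$, cardinals $\tau_n<\mu$ $(n<\omega)$, and a family $\langle X_{\gamma n}\mid\gamma<\mu^+,n<\omega\rangle$ with
$\gamma=\bigcup_nX_{\gamma n}$ and $|X_{\gamma n}|\le\tau_n$. The order type of $C_\epsilon$ is at most $\mu$ and has cofinality $\omega_1$, so $|C_\epsilon|<\mu$.
The sets $Y_n=\bigcup_{\gamma\in C_\epsilon}X_{\gamma n}$ cover $\epsilon$. Hence there are $n$ and an uncountable $B'\subseteq B$ with $g[B']\subseteq Y_n$.
Every countable subset of $Y_n$ is contained in
\[Y=\bigcup_{\gamma\in C_\epsilon\cap\beta}X_{\gamma n}=\bigcup_{\gamma\in C_\beta}X_{\gamma n}\]
for some limit point $\beta<\epsilon$ of $C_\epsilon$. Here $Y\in N$ and $|Y|<\mu$, so $|Y|^{\aleph_0}\le\mu$ by (S2). By \eqref{sub}, $B'$ is good.
\end{proof}

\begin{lemma}\label{bounded}
Let $\alpha\le\lambda$ and $d_\xi\in L_\alpha$ $(\xi<\theta)$. Then there are a countably infinite $a\subseteq\theta$ and a finite $Z\subseteq\alpha$
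such that $d_\xi\in L_Z$ for all $\xi\in a$.
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. Write $\alpha=\epsilon_1+\dots+\epsilon_k$ in Cantor normal form, where $\epsilon_1\ge\dots\ge\epsilon_k$ are ordinal powers
of $\omega$. Put $\gamma_i=\epsilon_1+\dots+\epsilon_{i-1}$ and $M^i_\beta=M_{\gamma_i+\beta}$ for $\beta<\epsilon_i$.
The normal form of $\gamma_i+\beta$ is that of $\gamma_i$ followed by that of $\beta$. All finite sums of its terms belong to $M^i_\beta$.
In particular, $\gamma_i,\beta\in M^i_\beta$.

If $\beta,\beta'<\epsilon_i$, then their natural sum $\beta\oplus\beta'$ is below $\epsilon_i$, and both $\beta$ and $\beta'$ are sums of terms of its normal form.
So \eqref{incl} gives $M^i_\beta\cup M^i_{\beta'}\subseteq M^i_{\beta\oplus\beta'}$. Thus
\[N_i=\bigcup_{\beta<\epsilon_i}M^i_\beta\]
is a directed union. It is an elementary submodel of $H(\chi)$ with $\nu\cup\{\nu\}\cup\epsilon_i\subseteq N_i$. By directedness we can choose
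$g_i(\xi)<\epsilon_i$ such that $d_\xi\in\sum_{i=1}^k(L\cap M^i_{g_i(\xi)})$.

Let $a$ be given by Lemma~\ref{capture}. For each $i$ choose $\beta<\epsilon_i$ with $g_i[a]\in M^i_\beta$, and put $\beta_i=\beta\oplus\sup g_i[a]<\epsilon_i$.
For $\xi\in a$ we have $g_i(\xi)\in M^i_{\beta_i}$ and $g_i(\xi)\le\beta_i$. Hence $M^i_{g_i(\xi)}\subseteq M^i_{\beta_i}$ by \eqref{incl}.
The set $Z=\{\gamma_i+\beta_i\mid1\le i\le k\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noeth}]
One of the finitely many minimal primes of $R$, say $\fq$, is contained in at least $\theta$ primes. By the principal ideal theorem,
each nonzero element of a prime $\fp$ of $R/\fq$ lies in a prime of height one contained in $\fp$. So every nonzero prime of $R/\fq$ is a
finite sum of primes of height one, and there are at least $\theta$ of these. Choose distinct primes $\fp_\xi\supseteq\fq$ $(\xi<\theta)$ of height one over $\fq$.
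A nonzero element of $R/\fq$ lies in only finitely many primes of height one. Hence $\bar I=\langle\fq,\fp_\xi\mid\xi<\theta\rangle$ is a fan.
The flat module $R_\fq$ is not $\bar I$-thin, since $1\notin\fq R_\fq$ while $\fp_\xi R_\fq=R_\fq$ for all $\xi$.

Let $L\in\fM$ and $\alpha\le\lambda$. Suppose that $x-d_\xi\in\fp_\xi L$ with $d_\xi\in L_\alpha$ for $\theta$ many $\xi$. By Lemma~\ref{bounded}
there is a finite $Z\subseteq\alpha$ such that $x\in L_Z+\fp_\xi L$ for infinitely many $\xi$. Lemma~\ref{finite} gives $x\in L_\alpha+\fq L$.
So $L/L_\alpha$ is $\bar I$-thin, and Theorem~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corL}]
Under V=L, GCH and all $\square_\mu$ hold, so (i) implies (ii) by Theorem~\ref{noeth}(c). The converse follows in ZFC from known results.
Over a Noetherian ring with countable spectrum, every flat module is filtered by countably generated flat modules \cite[Section 3]{HPS}.
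These are countably presented, and hence are direct limits of countable chains of free modules. Over any ring, such limits belong to
${}^\perp(\fM^\perp)$ by \cite[Theorem 6]{BS}. Now apply (E1).
\end{proof}

\section{A Black Box with uncountable branches}\label{S6}

\subsection{The prediction}

The Black Box used for abelian groups has branches of length $\omega$. In the presence of $\aleph_1$ primes we need branches of length $\omega_1$
that still have finite intersections.

\begin{definition}
$\BB$ is the following statement. For every nonempty set $C$ there are a set $X$, a family $\Lambda$ of injective maps $\omega_1\to X$, and
maps $\varphi_\eta:\omega_1\to C$ $(\eta\in\Lambda)$, such that:
\begin{itemize}
\item[(i)] The ranges of distinct members of $\Lambda$ have finite intersection.
\item[(ii)] For every $\varphi:X\to C$ there is $\eta\in\Lambda$ with $\varphi\circ\eta=\varphi_\eta$.
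\end{itemize}
\end{definition}

A strongly almost disjoint family of this kind was obtained on $\aleph_{\omega+1}$ in \cite{HJS}. We need such families on arbitrarily large cardinals
in one model, so we give the corresponding version of that argument in full.

\begin{theorem}\label{force}
Assume GCH, and let $\kappa$ be supercompact. Then some forcing extension satisfies GCH and $\BB$.
\end{theorem}

\begin{proof}
\emph{Step 1: the ground model.} Let $\mu=\sup_n\mu_n>\kappa$ for an increasing sequence of infinite cardinals $\mu_n<\mu$ $(n<\omega)$, and put $\lambda=\mu^+$.
Write each $\alpha<\lambda$ as an increasing union of sets $X_{\alpha n}$ of size at most $\mu_n$. Define recursively
$Y_{\alpha n}=X_{\alpha n}\cup\bigcup_{\beta\in X_{\alpha n}}Y_{\beta n}$. Then $\alpha$ is the increasing union of the $Y_{\alpha n}$, we have $|Y_{\alpha n}|\le\mu_n$, and
\begin{equation}\label{coh}
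\mbox{for $\alpha<\beta<\lambda$ and $n<\omega$ there is $m<\omega$ with $Y_{\alpha n}\subseteq Y_{\beta m}$.}
\end{equation}
Let $S$ be the set of all $\delta<\lambda$ for which there are a singular cardinal $\rho<\kappa$ of cofinality $\omega$ and a set
$A\subseteq\delta$ of size $\rho^+$, such that
\[|A\cap Y_{\alpha n}|<\rho\qquad\mbox{for all $\alpha<\delta$ and $n<\omega$.}\]

We claim that $S$ is stationary. Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\lambda$ and ${}^\lambda M\subseteq M$.
Put $\gamma=\sup j[\lambda]<j(\lambda)$. Given $\alpha<\gamma$ and $n<\omega$, choose $\beta<\lambda$ with $\alpha<j(\beta)$.
By \eqref{coh} in $M$, the set $j(Y)_{\alpha n}$ is contained in some $j(Y_{\beta m})$. The latter meets $j[\lambda]$ in $j[Y_{\beta m}]$, which has size
less than $\mu$. So $\mu$ and $j[\lambda]$ witness that $\gamma\in j(S)$. Since $\gamma\in j(D)$ for every club $D\subseteq\lambda$, the claim follows.

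As $\kappa<\lambda$, a single $\rho$ works on a stationary set $S_\mu\subseteq S$. Fix one $\rho<\kappa$ that occurs in this way for arbitrarily
large $\mu$, and from now on consider only such $\mu$. Let $\delta\in S_\mu$ have witness $A$. Then $|A\cap\alpha|\le\rho$ for all $\alpha<\delta$, so $\cf\delta=\rho^+$.
Choose $n$ such that $A_\delta=A\cap Y_{\delta n}$ has size $\rho^+$, and choose a bijection $\eta_\delta:\rho^+\to A_\delta$. By construction,
\begin{equation}\label{ad}
|A_\delta\cap A_{\delta'}|<\rho\qquad\mbox{for all $\delta'<\delta$ in $S_\mu$.}
\end{equation}

\emph{Step 2: the forcing.} The conditions of $\mathbb P$ are the triples $(p,s,X)$, where $p$ is a finite partial map $\omega\to\rho$,
$s\subseteq\rho^+$ is finite, and $X\subseteq\rho^+$ has size less than $\rho$. A condition $(p',s',X')$ extends $(p,s,X)$ if
\[p\subseteq p',\quad s\subseteq s',\quad X\subseteq X',\quad s'\cap X\subseteq s.\]
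By GCH, $|\mathbb P|=\rho^+$. We check the $\rho^+$-chain condition. Given conditions $(p_i,s_i,X_i)$ for $i<\rho^+$, we may assume that the $p_i$ are equal,
that the $s_i$ form a $\Delta$-system with root $s$, and that $|X_i|\le\tau$ for a fixed infinite $\tau<\rho$. As $\tau^+<\rho$, there is $l\ge\tau^+$
such that $s_l\setminus s$ avoids $\bigcup_{i<\tau^+}X_i$. Next, there is $i<\tau^+$ such that $s_i\setminus s$ avoids $X_l$.
The coordinatewise union of the conditions with indices $i$ and $l$ extends both.

Let $G$ be generic. In $V[G]$ the ordinal $\rho$ is countable and $(\rho^+)^V=\omega_1$. Larger cardinals are preserved, and each $S_\mu$ remains stationary.
Counting nice names shows that GCH holds. Let $H$ be the union of the second coordinates of the conditions in $G$. By density, $H$ is unbounded in $\omega_1$,
and it has finite intersection with every ground model subset of $\rho^+$ whose size in $V$ is less than $\rho$.
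\smallskip

\emph{Step 3: the prediction.} Work in $V[G]$. Given $C$, choose one of our cardinals $\mu\ge|C|$. Let $h:\omega_1\to H$ be a bijection, and put
\[\Lambda=\{\eta_\delta\circ h\mid\delta\in S_\mu\}.\]
By \eqref{ad}, the set $\eta_\delta^{-1}[A_{\delta'}]\in V$ meets $H$ in a finite set whenever $\delta\ne\delta'$. This gives (i), with $X=\mu^+$.

Shelah \cite{Sh10} proved that if $2^\mu=\mu^+>\aleph_1$, then $\diamondsuit(T)$ holds for every stationary $T\subseteq\mu^+$ consisting of ordinals of cofinality
different from $\cf\mu$. This applies to $S_\mu$, whose members now have cofinality $\omega_1$. So there are maps $f_\delta:\delta\to C$ $(\delta\in S_\mu)$ such that
every $\varphi:\mu^+\to C$ extends some $f_\delta$. The maps $\varphi_{\eta_\delta\circ h}=f_\delta\circ\eta_\delta\circ h$ satisfy (ii).
\end{proof}

\subsection{Products}\label{S62}

Assume $\BB$, and fix an integer $k\ge1$ and a nonempty set $C$. For $m=1,\dots,k$ in turn, apply $\BB$ to the set of all functions
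$\Lambda_1\times\dots\times\Lambda_{m-1}\to C$. This gives $X_m$, $\Lambda_m$ and maps $\varphi^m_\eta$ $(\eta\in\Lambda_m)$.
Put $\Lambda=\Lambda_1\times\dots\times\Lambda_k$, and let $\Lambda_*$ be the disjoint union of the sets
\[\Lambda_{m*}=\Lambda_1\times\dots\times\Lambda_{m-1}\times X_m\times\Lambda_{m+1}\times\dots\times\Lambda_k\qquad(1\le m\le k).\]
For $\etabar\in\Lambda$ and $\xi<\omega_1$, let $\etabar\restl\langle m,\xi\rangle\in\Lambda_{m*}$ arise from $\etabar$ by replacing $\eta_m$ with $\eta_m(\xi)$.
For fixed $\etabar$ these elements are pairwise distinct, and they form the \emph{support} $[\etabar]$. Define $\varphi_\etabar:[\etabar]\to C$ by
\[\varphi_\etabar(\etabar\restl\langle m,\xi\rangle)=\varphi^m_{\eta_m}(\xi)(\eta_1,\dots,\eta_{m-1}).\]
The next two lemmas adapt the corresponding facts about the $\bar\lambda$-Black Box \cite{Sh07,DHS}.

\begin{lemma}\label{predict}
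For every $\varphi:\Lambda_*\to C$ there is $\etabar\in\Lambda$ with $\varphi_\etabar\subseteq\varphi$.
\end{lemma}

\begin{proof}
Choose $\eta_k,\dots,\eta_1$ in this order. Given $\eta_{m+1},\dots,\eta_k$, assign to $x\in X_m$ the function
$\varphi(-,\dots,-,x,\eta_{m+1},\dots,\eta_k)$ on $\Lambda_1\times\dots\times\Lambda_{m-1}$. Take $\eta_m\in\Lambda_m$ as in clause (ii) of $\BB$ for this assignment.
\end{proof}

Call two members of $\Lambda$ \emph{$m$-neighbours} if they differ in the $m$-th coordinate and in no other.

\begin{lemma}\label{order}
Every $\Omega\subseteq\Lambda$ with $|\Omega|<\aleph_k$ has a well-ordering in which each $\etabar\in\Omega$ is preceded, for some $m$,
by only finitely many $m$-neighbours.
\end{lemma}

\begin{proof}
We prove the following by induction on $f=1,\dots,k$. If $|\Omega|<\aleph_f$, and sets $u_\etabar\subseteq\{1,\dots,k\}$ with $|u_\etabar|\ge f$ are given
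for $\etabar\in\Omega$, then there is such a well-ordering with $m\in u_\etabar$. For $f=1$, use an ordering of type at most $\omega$.

Now let $|\Omega|\le\aleph_f$ and $|u_\etabar|\ge f+1$. Choose continuous increasing chains $\langle\Lambda_{m\delta}\mid\delta<\omega_f\rangle$ of subsets
of $\Lambda_m$ of size less than $\aleph_f$, starting with $\emptyset$, such that the sets $\Omega_\delta=\Omega\cap\prod_m\Lambda_{m\delta}$ cover $\Omega$.
An element $\etabar\in\Omega_{\delta+1}\setminus\Omega_\delta$ has $m$-neighbours in $\Omega_\delta$ for at most one $m$, since otherwise
$\etabar\in\prod_m\Lambda_{m\delta}$. Delete this $m$ from $u_\etabar$. Apply the induction hypothesis to each $\Omega_{\delta+1}\setminus\Omega_\delta$,
and concatenate the resulting orderings.
\end{proof}

\section{The proof of Theorem \ref{con}}\label{S7}

\begin{theorem}\label{build}
Assume $\BB$, and let $k\ge1$. Over any ring $R$, let $F=E/K$ be flat, where $E$ is free and $K$ is free of rank at most $\aleph_1$.
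If $\Ext(F,C)\ne0$, then there is a module $F_C$ with the following properties.
\begin{itemize}
\item[(i)] $\Ext(F_C,C)\ne0$.
\item[(ii)] Each subset of $F_C$ of size less than $\aleph_k$ is contained in a projective submodule which is pure in $F_C$. In particular, $F_C\in\fM$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\{w_\xi\mid\xi\in J\}$ be a basis of $K$, with $J\subseteq\omega_1$. Fix a homomorphism $h:K\to C$ that does not extend to $E$.
We use the notation of Section~\ref{S62}. For $\etabar\in\Lambda$ let $E_\etabar$ be a copy of $E$, and let $w_{\etabar\xi}\in E_\etabar$ correspond to $w_\xi$. Put
\[B=\bigoplus_{\nubar\in\Lambda_*}Re_\nubar,\qquad W=B\oplus\bigoplus_{\etabar\in\Lambda}E_\etabar,\qquad
u_{\etabar\xi}=w_{\etabar\xi}-\sum_{m=1}^ke_{\etabar\restl\langle m,\xi\rangle}.\]
The elements $u_{\etabar\xi}$ $(\etabar\in\Lambda,\ \xi\in J)$ are linearly independent modulo $B$. Let $U$ be the free module they generate, and put $F_C=W/U$.
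\smallskip

(i) Define $g:U\to C$ by
\[g(u_{\etabar\xi})=h(w_\xi)-\sum_{m=1}^k\varphi_\etabar(\etabar\restl\langle m,\xi\rangle).\]
Suppose that $g$ extends to $\psi:W\to C$. By Lemma~\ref{predict} there is $\etabar$ with $\psi(e_\nubar)=\varphi_\etabar(\nubar)$ for all $\nubar\in[\etabar]$.
Then $\psi(w_{\etabar\xi})=h(w_\xi)$ for all $\xi\in J$. So the restriction of $\psi$ to $E_\etabar$ extends $h$, a contradiction. Hence $\Ext(F_C,C)\ne0$.
\smallskip

(ii) For $\Omega\subseteq\Lambda$, let $F_\Omega$ be the image of $B\oplus\bigoplus_{\etabar\in\Omega}E_\etabar$ in $F_C$. The quotient $F_C/F_\Omega$ is a direct sum of copies
of $F$, so $F_\Omega$ is pure. It suffices to show that $F_\Omega$ is projective when $|\Omega|<\aleph_k$.

Enumerate $\Omega=\{\etabar^\alpha\mid\alpha<\sigma\}$ as in Lemma~\ref{order}. For $\alpha\le\sigma$, let $W_\alpha\subseteq W$ be generated by the
$E_{\etabar^\beta}$ and the $e_\nubar$ with $\beta<\alpha$ and $\nubar\in[\etabar^\beta]$. Let $G_\alpha$ be its image in $F_C$.
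By independence modulo $B$, the module $U\cap W_\alpha$ is generated by the $u_{\etabar^\beta\xi}$ with $\beta<\alpha$.
The quotient $F_\Omega/G_\sigma$ is free on the remaining $e_\nubar$. So we need only show that each $G_{\alpha+1}/G_\alpha$ is projective.

Call $\nubar\in[\etabar^\alpha]$ \emph{new} if it lies in no $[\etabar^\beta]$ with $\beta<\alpha$. Choose $m$ such that $\etabar^\alpha$ is preceded by only finitely many
$m$-neighbours. If $\etabar^\alpha\restl\langle m,\xi\rangle\in[\etabar^\beta]$ with $\beta<\alpha$, then $\etabar^\beta$ is one of these neighbours, and
$\eta^\alpha_m(\xi)$ lies in the range of $\eta^\beta_m$. By clause (i) of $\BB$, it follows that $\etabar^\alpha\restl\langle m,\xi\rangle$ is new for all but finitely many $\xi$.

Now $G_{\alpha+1}/G_\alpha$ is the quotient of $E\oplus\bigoplus_{\nubar\ {\rm new}}Re_\nubar$ by the relations
\[w_\xi=\sum\{e_\nubar\mid\mbox{$\nubar$ is new, and $\nubar=\etabar^\alpha\restl\langle l,\xi\rangle$ for some $l$}\}\qquad(\xi\in J).\]
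Different relations involve different generators $e_\nubar$, and the sum is empty only for $\xi$ in a finite set $v$. Each of the other relations eliminates one $e_\nubar$.
Thus $G_{\alpha+1}/G_\alpha$ is the direct sum of a free module and $E/\bigoplus_{\xi\in v}Rw_\xi$. Since $K$ is pure in $E$, the submodule
$\bigoplus_{\xi\in v}Rw_\xi$ is finitely generated and pure in the free module $E$. It is therefore a direct summand, and $G_{\alpha+1}/G_\alpha$ is projective.

Finally, a directed union of pure submodules that are flat and Mittag-Leffler is again flat and Mittag-Leffler. So $F_C\in\fM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{con}]
If a supercompact cardinal is consistent, then it is consistent together with GCH \cite{Me}. By Theorem~\ref{force} we may therefore work in a model of GCH and $\BB$.
Let $R$ be a principal ideal domain with field of fractions $Q$.

Since $\aleph_k$-free modules belong to $\fM$ and GCH implies SCH, Theorem~\ref{noeth}(b) shows that (i) implies (ii).

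Conversely, let $|\Spec R|\le\aleph_1$, and suppose that $C$ is not cotorsion. Every flat module embeds into a direct sum of copies of $Q$, and $\Ext(-,C)$ is
right exact. Hence $\Ext(Q,C)\ne0$. The module $Q$ has at most $\aleph_1$ generators, so Theorem~\ref{build} applies to $F=Q$.
The resulting module $F_C$ is $\aleph_k$-free and satisfies $\Ext(F_C,C)\ne0$.
\end{proof}

\section{Final Remarks}

Over the free Boolean ring on $\aleph_1$ generators all modules are flat, and cotorsion means injective. So Theorem~\ref{main} also provides a non-injective module $C$ with
$\Ext(L,C)=0$ for \emph{all} Mittag-Leffler modules $L$.

Large cardinals are necessary for Theorem~\ref{con}. If $0^\sharp$ does not exist, then Jensen's covering theorem yields SCH and $\square_\mu$ for all singular $\mu$.
The equivalence in Corollary~\ref{corL} then holds, and $\fM$ is not a cogenerating family over $\C[x]$.

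The ring in Theorem~\ref{main} cannot be replaced in ZFC by a hereditary ring of cardinality $\aleph_1$, provided that a supercompact cardinal is consistent.

\begin{corollary}
Assume $\BB$. Then $\fM$ is a cogenerating family over every hereditary ring of cardinality at most $\aleph_1$.
\end{corollary}

\begin{proof}
Flat modules over such a ring are filtered by flat modules of cardinality at most $\aleph_1$ \cite[6.17]{GT}. If $C$ is not cotorsion, then (E1) gives a flat
$F=E/K$ with $\Ext(F,C)\ne0$, where $E$ is free of rank at most $\aleph_1$ and $K$ is projective. Adding a free module of rank $\aleph_1$ to both $E$ and $K$ makes $K$ free.
Now apply Theorem~\ref{build}.
\end{proof}

We do not know whether the bound $\beth_\omega$ in Theorem~\ref{noeth}(a) can be lowered in ZFC, or whether $\fM$ can consistently be a cogenerating family over $\C[x,y]$.

\end{document}
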